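# A Short Proof of the Capacity Gap Bound for the AWGN Channel with Noisy Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben-Yishai and Shayevitz showed that the Schalkwijk–Kailath scheme, equipped with modulo operations, can come close to the capacity of the additive white Gaussian noise (AWGN) channel in a few rounds despite noisy feedback. We give a short, self-contained proof of their capacity gap theorem, with the same scheme, parameters and bound. It rests on one inequality: each round moves the receiver's estimation error away from a Gaussian law by at most a fixed amount in total variation. The error probability and the transmit power both follow by substituting a bounded function into this inequality. The argument does not depend on the dimension, and also yields the error exponent of their lattice scheme.

## I. Introduction

With noiseless feedback, the Schalkwijk–Kailath (S-K) scheme [2] reaches the capacity of the AWGN channel by a scalar linear recursion. Linear schemes of this kind break down when the feedback is noisy [3]. Ben-Yishai and Shayevitz [1] overcame this by letting the receiver feed back its amplified estimate modulo an interval. Their main theorem bounds the excess SNR that the scheme needs to reach a given error probability in $N$ rounds.

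The difficulty in the analysis is that the modulo operation makes the estimation error non-Gaussian. In [1], a second system without modulo operations is run on the same noise sequences. The error events of the two systems are matched by induction, and a union bound is applied. A separate argument bounds the transmit power, by conditioning on whether the two systems send the same symbol and distinguishing three cases.

We replace both arguments by one. The estimation error $\varepsilon_n$ is a Markov chain, and one step of the chain takes a Gaussian input to a Gaussian output, except with a small probability $p$. Hence

$$\mathbb E f(\varepsilon_n)\le \mathbb E f(G_n)+(n-1)p$$

for a Gaussian $G_n$ and every $f$ with values in $[0,1]$. The error probability is an expectation of this form. So is the transmit power, up to scale, because the output of a modulo operation is bounded.

*Related work.* The schemes and both theorems below are from [1], as is the idea of comparing with the Gaussian errors of a linear system. The modulo technique builds on Kochman and Zamir [4]. The coupled system appears in the conference papers [5], [6], and remains the method of analysis in recent extensions to fading channels [7], [8]. We know of no earlier analysis of the scheme that avoids it. Adding up one-step errors in total variation is a standard device in the perturbation theory of Markov chains; see [9]. Our contribution is to reduce the whole analysis to a single use of that device.

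*Organization.* Sections II–IV fix the notation, the model and a few elementary facts. The capacity gap theorem is proved in Section V, and the error exponent in Section VI. The Appendix treats the rounding of the constellation size.

## II. Notation and Definitions

Logarithms written $\log$ are binary, $x_{\rm dB}=10\log_{10}x$, and $Q$ is the standard Gaussian tail function. We write $a_m\,\dot\le\, e^{-mE}$ if $\limsup_m \frac1m\ln a_m\le -E$. All functions are assumed measurable.

*The Capacity Gap.* At signal-to-noise ratio $\mathrm{SNR}$, the capacity gap of a rate $R$ is

$$\Gamma=\frac{\mathrm{SNR}}{2^{2R}-1}.\tag{1}$$

## III. Setup

Terminal A holds a uniform message $W\in\{0,\dots,M-1\}$, which Terminal B must decode after $N$ rounds. The feedforward and feedback channels are

$$Y_n=X_n+Z_n,\qquad \widetilde Y_n=\widetilde X_n+\widetilde Z_n,$$

where $Z_n\sim\mathcal N(0,\sigma^2)$ and $\widetilde Z_n\sim\mathcal N(0,\widetilde\sigma^2)$. The input $X_n$ may depend on $W,\widetilde Y_1,\dots,\widetilde Y_{n-1}$, and $\widetilde X_n$ may depend on $Y_1,\dots,Y_n$. Both may use common randomness. The message, the noise samples and the common randomness are mutually independent. The power constraints are

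$$\sum_{n=1}^N\mathbb E X_n^2\le NP,\qquad \sum_{n=1}^N\mathbb E\widetilde X_n^2\le N\widetilde P.$$

Put $\mathrm{SNR}=P/\sigma^2$, $\widetilde{\mathrm{SNR}}=\widetilde P/\widetilde\sigma^2$ and $\Delta\mathrm{SNR}=\widetilde{\mathrm{SNR}}/\mathrm{SNR}$. The rate is $\frac1N\log M$, and $p_e$ is the error probability of the scheme's decoder.

## IV. Preliminaries

### A. Uncoded PAM

The unit-power pulse amplitude modulation (PAM) constellation of size $M\ge2$ consists of $M$ points, symmetric about zero and spaced $2\eta$ apart, where $\eta^2=3/(M^2-1)$. For $q\in(0,1)$, let $\Gamma_0(q)=\frac13[Q^{-1}(q/2)]^2$. By this definition, for a centered Gaussian $G$ and $a>0$,

$$\mathbb E G^2\le \frac{a^2}{3\Gamma_0(q)}\quad\Longrightarrow\quad \Pr(|G|\ge a)\le q.\tag{2}$$

### B. Modulo Arithmetic

Let $d=\sqrt{12\widetilde P}$, and let $\mathbb M[t]$ be the representative of $t$ modulo $d$ in $[-\frac d2,\frac d2)$. Then

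$$\mathbb M[t]=t\ \text{ if } |t|<\sqrt{3\widetilde P},\qquad \mathbb M[t]^2\le\min\{t^2,\,3\widetilde P\}.\tag{3}$$

If a dither $V$ is uniform on $[-\frac d2,\frac d2)$, then so is $\mathbb M[t+V]$ for each $t$, and its second moment is $\widetilde P$.

## V. Simple Interaction

### A. The Scheme

The terminals share independent dithers $V_1,\dots,V_{N-1}$. The scheme of [1] runs as follows.

**(A) Initialization.** Terminal A maps $W$ to a PAM point $\Theta$ and sends $X_1=\sqrt P\,\Theta$. Terminal B sets $\widehat\Theta_1=Y_1/\sqrt P$.

**(B) Iteration.** For $n=1,\dots,N-1$:

- Terminal B sends $\widetilde X_n=\mathbb M[\gamma_n\widehat\Theta_n+V_n]$.
- Terminal A sends $X_{n+1}=\alpha\,\mathbb M[\widetilde Y_n-\gamma_n\Theta-V_n]$.
- Terminal B sets $\widehat\Theta_{n+1}=\widehat\Theta_n-\beta_{n+1}Y_{n+1}$.

**(C) Decoding.** Terminal B, silent in round $N$, picks the PAM point nearest to $\widehat\Theta_N$.

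### B. Main Result: The Capacity Gap

Fix $N\ge2$ and a target error probability $\delta\in(0,1)$. Let

$$p=\frac{\delta}{2(N-1)},\qquad L=\Gamma_0(p),\qquad \lambda=\frac{L}{\widetilde{\mathrm{SNR}}}.$$

The scheme is defined when $\lambda<1$. Put

$$\Psi_3=1+\tfrac32Lp\Big(N-1-\frac2N\Big),\qquad \Psi_1=1+\frac{\Psi_3L}{\Delta\mathrm{SNR}},\qquad \Psi_2=\frac1{1-\lambda},$$

$$s=\frac{\mathrm{SNR}}{\Psi_3},\qquad \sigma_n^2=\frac1s\Big(1+\frac{s}{\Psi_1\Psi_2}\Big)^{1-n},$$

and note that $\Psi_3\ge1$. The parameters chosen in [1] are

$$\alpha=\sqrt{\frac{LP}{\Psi_3\widetilde P}},\qquad \beta_{n+1}=\frac{\sigma_n}{\sigma}\,\frac{\sqrt{s(1-\lambda)}}{1+s},\qquad \gamma_n=\frac1{\sigma_n}\sqrt{\frac{\widetilde P}{L}-\widetilde\sigma^2},\tag{4}$$

and the operating rate $R^*$ is given by

$$2^{2NR^*}-1=\frac{1}{\sigma_N^2\,\Gamma_0(\delta/2)}.\tag{5}$$

Finally, let

$$x=s\,(\Psi_1\Psi_2)^{-\frac{N-1}{N}}\,\Gamma_0(\delta/2)^{-\frac1N},\qquad \Psi_4=\exp\Big(\frac1{x-1}\Big).$$

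**Theorem 1** ([1, Theorem 1]). *At every rate $\frac1N\log M\le R^*$, the scheme meets both power constraints and has $p_e\le\delta$. If $\Psi_4>1$, the capacity gap $\Gamma^*$ of $R^*$ satisfies*

$$\Gamma^*_{\rm dB}<\tfrac1N\Gamma_{0,\rm dB}\big(\tfrac\delta2\big)+\tfrac{N-1}{N}\big(\Psi_{1,\rm dB}+\Psi_{2,\rm dB}\big)+\Psi_{3,\rm dB}+\Psi_{4,\rm dB}.\tag{6}$$

*Remark 1.* As in [1], the gap is evaluated at the solution of (5), without rounding $2^{NR^*}$ to an integer. The Appendix shows that this convention cannot be dropped in general, and that (6) also holds after rounding when $N\ge6$ and $x\ge2$.

### C. Proof of Theorem 1

Let $\varepsilon_n=\widehat\Theta_n-\Theta$. The message and the dither cancel modulo $d$ at Terminal A, so

$$X_{n+1}=\alpha\,\mathbb M[\gamma_n\varepsilon_n+\widetilde Z_n].$$

Thus $\varepsilon_1=Z_1/\sqrt P$ and $\varepsilon_{n+1}=F_n(\varepsilon_n)$, where

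$$F_n(u)=u-\beta_{n+1}\big(\alpha\,\mathbb M[\gamma_nu+\widetilde Z_n]+Z_{n+1}\big).$$

The random map $F_n$ involves only fresh noise, so it is independent of $\varepsilon_n$.

**Lemma 1.** *For each $n\le N$ there is a centered Gaussian $G_n$ with $\mathbb E G_n^2\le\sigma_n^2$ such that, for all $f:\mathbb R\to[0,1]$,*

$$\mathbb E f(\varepsilon_n)\le\mathbb E f(G_n)+(n-1)p.\tag{7}$$

*Proof.* Take $G_1=\varepsilon_1$, whose variance is $1/\mathrm{SNR}\le\sigma_1^2$. Given $G_n$, independent of $(\widetilde Z_n,Z_{n+1})$, define the centered Gaussians

$$T_n=\gamma_nG_n+\widetilde Z_n,\qquad G_{n+1}=G_n-\beta_{n+1}(\alpha T_n+Z_{n+1}).$$

The choice of $\gamma_n$ gives

$$\mathbb E T_n^2\le \widetilde P/L.\tag{8}$$

By (2) and (3), $\mathbb M[T_n]=T_n$ with probability at least $1-p$, and in that case $F_n(G_n)=G_{n+1}$. Applying (7) to the function $u\mapsto\mathbb E f(F_n(u))$, we get

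$$\mathbb E f(\varepsilon_{n+1})\le \mathbb E f(F_n(G_n))+(n-1)p\le\mathbb E f(G_{n+1})+np.$$

It remains to check the variance. By (4), $\alpha^2\gamma_n^2\sigma_n^2=(1-\lambda)s\sigma^2$ and $\alpha^2\widetilde\sigma^2=\lambda s\sigma^2$. With $r=\frac{1+\lambda s}{1+s}$, this gives $G_{n+1}=rG_n-\beta_{n+1}(\alpha\widetilde Z_n+Z_{n+1})$ and

$$\mathbb E G_{n+1}^2\le r^2\sigma_n^2+r(1-r)\sigma_n^2=r\sigma_n^2.$$

Since $1+\lambda s=1+L/(\Psi_3\Delta\mathrm{SNR})\le\Psi_1$, we have $\frac1r=1+\frac{s(1-\lambda)}{1+\lambda s}\ge1+\frac{s}{\Psi_1\Psi_2}$. Hence $r\sigma_n^2\le\sigma_{n+1}^2$. ∎

*Error probability.* By (5), $M\le2^{NR^*}$ means $\sigma_N^2\le\eta^2/(3\Gamma_0(\delta/2))$. Let $f$ be the indicator of $\{|u|\ge\eta\}$. Then (7) and (2) give

$$p_e\le\Pr(|\varepsilon_N|\ge\eta)\le\tfrac\delta2+(N-1)p=\delta.$$

*Power.* The dither $V_n$ is independent of $\widehat\Theta_n$, so $\mathbb E\widetilde X_n^2=\widetilde P$ for $n<N$. Also $\mathbb E X_1^2=P$. For the remaining inputs take $f(u)=\mathbb E\big(\mathbb M[\gamma_nu+\widetilde Z_n]^2\big)/(3\widetilde P)$. By (3), (7) and (8),

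$$\mathbb E X_{n+1}^2\le\alpha^2\big(\mathbb E T_n^2+3\widetilde P(n-1)p\big)\le\frac{P}{\Psi_3}\big(1+3L(n-1)p\big).$$

The average of the right side over $n=1,\dots,N-1$ is $\frac P{\Psi_3}\big(1+\frac32Lp(N-2)\big)$. This is at most $P$, because $N-2\le N-1-\frac2N$.

*Capacity gap.* The condition $\Psi_4>1$ says that $x>1$. Since $\sigma_N^{-2}>s^N(\Psi_1\Psi_2)^{1-N}$, equation (5) gives $2^{2R^*}>x$. Therefore

$$\Gamma^*<\frac{\mathrm{SNR}}{x-1}=\frac{\mathrm{SNR}}{x}\Big(1+\frac1{x-1}\Big)<\frac{\mathrm{SNR}}{x}\,\Psi_4=\Gamma_0(\delta/2)^{\frac1N}(\Psi_1\Psi_2)^{\frac{N-1}N}\Psi_3\Psi_4.$$

In decibels this is (6), and the theorem is proved. ∎

### D. Discussion

The proof never asks whether or when the actual scheme suffers a modulo-aliasing error. It only examines one round with a Gaussian input. This is why it needs no matching of error events between two systems, and no conditioning or case analysis for the power.

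It also settles two small mismatches between the statement and the proof in [1]. First, the scheme there sends $X_1$ at power $P$, while the power calculation uses $P/\Psi_3$. Our proof covers either choice, since both give $\mathbb E\varepsilon_1^2\le\sigma_1^2$. Second, $\sigma_n^2$ is treated there as an exact variance, although the exact recursion has $\Psi_3^{-1}$ in place of $\Psi_3$ inside $\Psi_1$. Lemma 1 needs only an upper bound, so the parameters are valid as stated.

## VI. Improving Reliability

We now derive the second main result of [1] from the same argument. Nothing in this section is needed for Theorem 1.

### A. Block Codes and Lattices

The construction in [1] starts from two classical existence results, neither of which involves feedback.

*Codes* [10, Ch. 7]. Let $E_r(S,R)$ be the larger of the random coding and expurgated exponents of the AWGN channel with signal-to-noise ratio $S$, taken to be zero above capacity. It is continuous and nondecreasing in $S$, and nonincreasing in $R$. There are codes of length $m$ and rate $R$, with every codeword meeting the power constraint, whose error probability under nearest-codeword decoding is $\dot\le\, e^{-mE_r(S,R)}$.

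*Lattices* [11, Theorem 5]. For a lattice $\Lambda\subset\mathbb R^m$, let $\mathcal V_0$ be its Voronoi cell, let $\mathbb M_\Lambda$ be reduction modulo $\Lambda$ into $\mathcal V_0$, and let $\boldsymbol V$ be uniform on $\mathcal V_0$. For each $L>1$ there are lattices with $\mathbb E\|\boldsymbol V\|^2=m\widetilde P$ and

$$p_m:=\Pr\big(\mathcal N(0,\tfrac{\widetilde P}{L}I_m)\notin\mathcal V_0\big)\ \dot\le\ e^{-mE_p(L)}.$$

Here $E_p$ is the Poltyrev exponent, equal to $\frac12(L-1-\ln L)$ on $[1,2]$, to $\frac12\ln(eL/4)$ on $[2,4]$, and to $L/8$ for $L\ge4$.

### B. Description of the Scheme

Run the scheme of Section V-A for $K$ rounds on vectors of length $m$, using $\mathbb M_\Lambda$ and dithers uniform on $\mathcal V_0$. Now $\boldsymbol X_1=\boldsymbol\Theta$ is a word of a code of rate $KR$, the first estimate is $\boldsymbol Y_1$, and the decoder picks the codeword nearest to $\widehat{\boldsymbol\Theta}_K$. Two copies with independent messages use alternate blocks, so that one sends forward while the other feeds back. The total delay is $N=2Km$ and the rate is $R$.

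### C. Main Result: The Error Exponent

The looseness $L$ is now a free parameter. Use (4) with $\Psi_3=1$ and $\sigma_k^2=P/\mathrm{SNR}_k(L)$, where

$$\mathrm{SNR}_k(L)=\mathrm{SNR}\Big(1+\mathrm{SNR}\,\frac{1-L/\widetilde{\mathrm{SNR}}}{1+L/\Delta\mathrm{SNR}}\Big)^{k-1}.$$

**Theorem 2** ([1, Theorem 2]). *For suitable $K$, $L$, codes and lattices, the scheme meets both power constraints and has $p_e\,\dot\le\, e^{-NE_{\rm FB}(R)}$, where*

$$E_{\rm FB}(R)=\max_{K\in\mathbb N,\ L\ge1}\frac{\min\{E_r(\mathrm{SNR}_K(L),KR),\,E_p(L)\}}{2K}.$$

### D. Proof of Theorem 2

The case $K=1$ is plain block coding, and $L=1$ contributes zero. If $L\ge\widetilde{\mathrm{SNR}}$, then $\mathrm{SNR}_K(L)\le\mathrm{SNR}$ and nothing is gained over plain block coding. So fix $K\ge2$ and $1<L<\widetilde{\mathrm{SNR}}$.

The analogue of (3) is

$$\mathbb M_\Lambda[\boldsymbol t]=\boldsymbol t\ \text{ on }\mathcal V_0,\qquad \|\mathbb M_\Lambda[\boldsymbol t]\|^2\le\min\{\|\boldsymbol t\|^2,\,4m\widetilde P\}.$$

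For the last bound, take expectations in $\operatorname{dist}(\boldsymbol t,\Lambda)\le\|\mathbb M_\Lambda[\boldsymbol t+\boldsymbol V]\|+\|\boldsymbol V\|$. Each term on the right has mean at most $(m\widetilde P)^{1/2}$. This is a known argument; cf. [12].

The proof of Lemma 1 now applies to $f:\mathbb R^m\to[0,1]$, with $p_m$ in place of $p$. Indeed, $\boldsymbol G_1=\boldsymbol Z_1$, and the variance calculation holds in each coordinate with equality, because $\Psi_3=1$. So $\boldsymbol G_k\sim\mathcal N(0,\sigma_k^2I_m)$ and $\boldsymbol T_k\sim\mathcal N(0,\frac{\widetilde P}{L}I_m)$, and $\boldsymbol T_k$ falls outside $\mathcal V_0$ with probability $p_m$.

*Power.* The dithers take care of the feedback constraint. As before,

$$\mathbb E\|\boldsymbol X_{k+1}\|^2\le mP\big(1+4L(k-1)p_m\big).$$

Fix $\theta\in(0,1)$ and use a code of power $(1-\theta)P$. The feedforward constraint then holds once $2LK^2p_m\le\theta$, hence for all large $m$.

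*Error probability.* Let $f(\boldsymbol u)$ be the fraction of messages that are decoded wrongly when $\boldsymbol u$ is added to their codeword. The error $\boldsymbol\varepsilon_K$ depends only on the noise, so it is independent of the message. Summing over the two copies,

$$p_e\le2\,\mathbb E f(\boldsymbol G_K)+2(K-1)p_m\ \dot\le\ e^{-m\min\{E_r((1-\theta)\mathrm{SNR}_K(L),\,KR),\ E_p(L)\}}.$$

Let $\theta\to0$ slowly enough as $m\to\infty$, substitute $m=N/(2K)$, and choose the best $K$ and $L$. ∎

## Appendix: Rounding the Constellation Size

*The convention of Remark 1 is needed in general.* Take $N=2$, $\delta=10^{-6}$ and $\mathrm{SNR}=3$. Then $\Psi_3=1$ and $\Gamma_0(\delta/2)<9$, so $x>1$ when $\widetilde{\mathrm{SNR}}$ is large. Here $\mathbb E G_2^2=\sigma_2^2\ge\frac1{12}$, while every $M\ge2$ has $\eta\le1$. The decoder errs whenever $\varepsilon_2>1$ and $\Theta$ is not the largest PAM point. Applying (7) to the indicator of $(-\infty,1]$ gives

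$$p_e\ge\tfrac12\big(Q(\sqrt{12})-p\big)>10^{-4}.$$

So no integer constellation of positive rate meets the target.

*It is not needed when $N\ge6$ and $x\ge2$.* Let $M=\lfloor2^{NR^*}\rfloor$, so that $M>x^{N/2}-1$. Put $t=1/(x-1)\le1$ and $y=1+xe^{-t}$. By (1), the bound (6) holds at rate $\frac1N\log M$ exactly when $M>y^{N/2}$. Now

$$x-y=\frac{e^{-t}(e^t-1-t)}{t}\ge\tfrac12te^{-t},$$

so $x>y>1$. Since $xt=1+t$,

$$x^{N/2}-y^{N/2}\ge x^3-y^3\ge3x(x-y)\ge\tfrac32(1+t)e^{-t}\ge\tfrac3e>1.$$

Hence $M>y^{N/2}$, as required.

## References

[1] A. Ben-Yishai and O. Shayevitz, "Interactive schemes for the AWGN channel with noisy feedback," *IEEE Trans. Inf. Theory*, vol. 63, no. 4, pp. 2409–2427, 2017. arXiv:1509.03085.

[2] J. P. M. Schalkwijk and T. Kailath, "A coding scheme for additive noise channels with feedback, Part I," *IEEE Trans. Inf. Theory*, vol. 12, pp. 172–182, 1966; J. P. M. Schalkwijk, "Part II," ibid., pp. 183–189.

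[3] Y.-H. Kim, A. Lapidoth and T. Weissman, "The Gaussian channel with noisy feedback," in *Proc. IEEE ISIT*, 2007, pp. 1416–1420.

[4] Y. Kochman and R. Zamir, "Joint Wyner–Ziv/dirty-paper coding by modulo-lattice modulation," *IEEE Trans. Inf. Theory*, vol. 55, pp. 4878–4889, 2009.

[5] A. Ben-Yishai and O. Shayevitz, "The Gaussian channel with noisy feedback: Near-capacity performance via simple interaction," in *Proc. 52nd Allerton Conf.*, 2014, pp. 152–159. arXiv:1407.8022.

[6] A. Ben-Yishai and O. Shayevitz, "The Gaussian channel with noisy feedback: Improving reliability via interaction," in *Proc. IEEE ISIT*, 2015. arXiv:1501.06671.

[7] Y. Yang, M. Han, H. Zhang, H. Yuan, F. Cheng and B. Dai, "Coding for quasi-static fading channel with imperfect CSI at the transmitter and quantized feedback," arXiv:2507.01464, 2025.

[8] Y. Yang, H. Yuan, C. Qi, F. Cheng and B. Dai, "Coding for fading channels with imperfect CSI at the transmitter and quantized feedback," arXiv:2601.06501, 2026.

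[9] D. Rudolf, A. Smith and M. Quiroz, "Perturbations of Markov chains," arXiv:2404.10251, 2024.

[10] R. G. Gallager, *Information Theory and Reliable Communication*. New York: Wiley, 1968.

[11] U. Erez, S. Litsyn and R. Zamir, "Lattices which are good for (almost) everything," *IEEE Trans. Inf. Theory*, vol. 51, no. 10, pp. 3401–3416, 2005.

[12] V. Guruswami, D. Micciancio and O. Regev, "The complexity of the covering radius problem," *Computational Complexity*, vol. 14, pp. 90–121, 2005.
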